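\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\CBE}{\textup{C}$\beta$\textup{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[All limiting eigenvalue statistics for CMV matrices]{Eigenvalue Statistics for CMV Matrices:\\ All Limits and Converse Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
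For CMV matrices with independent, rotationally invariant coefficients, Killip and Stoiciu gave sufficient conditions for the local eigenvalue statistics to be clock, circular $\beta$, or Poisson. We give necessary and sufficient conditions for all three, valid for arbitrary triangular arrays. In particular, up to reversal, only one limiting profile of coefficients produces the circular $\beta$ process. For truncations of a single infinite matrix we determine exactly when the statistics converge and find all the limits. Apart from the Poisson process, they are in bijection with the finite measures on $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

The local eigenvalue statistics of a one-dimensional random operator depend on how quickly its randomness decays. Killip and Stoiciu \cite{KS} exhibited three regimes for CMV matrices. In this paper we find the exact extent of each regime and determine what other limits are possible.

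\begin{definition}
Given $\alpha_0,\dots,\alpha_{n-2}$ in the open unit disk $\D$ and a boundary condition $e^{i\eta}$, put $\Phi_0=\Phi_0^*=1$ and
\begin{equation}\label{szego}
\Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad \Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k\qquad(0\le k<n),
\end{equation}
with $e^{i\eta}$ in place of $\alpha_{n-1}$. Then $\Phi_n$ is the characteristic polynomial of a unitary five-diagonal matrix, the \emph{CMV matrix} with these coefficients \cite{CMV,Simon}. If its eigenvalues are $e^{i\theta_j}$, $\theta_j\in(-\pi,\pi]$, the \emph{eigenvalue process} is $\xi_n=\sum_j\delta_{n\theta_j}$.
\end{definition}

As in \cite{KS}, the $\alpha_k$ and $e^{i\eta}$ are always independent with rotationally invariant laws. We speak of a \emph{sequence} when the law of $\alpha_k$ does not depend on $n$. In an \emph{array} it may depend on $n$ arbitrarily, and $n$ may run through any infinite set of positive integers.

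\begin{definition}
The \emph{clock process} is a uniform random translate of $2\pi\Z$. The \emph{Poisson process} will always have intensity $dx/2\pi$. The \emph{\CBE\ process} is the limit of $\sum\delta_{n\theta_j}$ when $\theta_1,\dots,\theta_n$ have density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$.
\end{definition}

The last limit was constructed in \cite{KS}. It coincides with the Sine$_\beta$ process of Valk\'o and Vir\'ag \cite{VV1}; see \cite{Nakano,VV2}.

The main theorem of \cite{KS} (we quote the arXiv version) concerns sequences. The limit is clock if $\E|\alpha_k|^2=o(1/k)$. It is \CBE\ if $\E|\alpha_k|^2\sim2/(\beta k)$ and $\E\log^2(1-|\alpha_k|^2)=o(1/k)$. It is Poisson if $\E|\alpha_k|^2\ge(k+1)^{\epsilon-1}$ and $\sup_k\E(1-|\alpha_k|^2)^{-s}<\infty$ for some $\epsilon,s>0$. Our first result replaces these by exact criteria.

\begin{theorem}\label{T:array}
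Consider any array and write $S^{(p)}_n(s,t)=\sum_{sn<k+1\le tn}\E|\alpha_k|^p$.

\noindent\textup{(i)} $\xi_n$ converges to the clock process if and only if $S_n^{(2)}(s,t)\to0$ for all $0<s<t<1$.

\noindent\textup{(ii)} $\xi_n$ converges to the \CBE\ process if and only if, after reversing the order of $\alpha_0,\dots,\alpha_{n-2}$ for a suitable set of values of $n$,
\[
S_n^{(2)}(s,t)\to\tfrac2\beta\log\tfrac ts\quad\text{and}\quad S_n^{(4)}(s,t)\to0\qquad\text{for all }0<s<t<1.
\]
\textup{(iii)} $\xi_n$ converges to the Poisson process if and only if $S_n^{(2)}(s,t)\to\infty$ for all $0<s<t<1$.
\end{theorem}

To describe the other limits, put
\[
\Upsilon(\psi,\gamma)=2\arg(1-\gamma)-2\arg(1-\gamma e^{i\psi})=\Im\sum_{\ell\ge1}\tfrac2\ell(e^{i\ell\psi}-1)\gamma^\ell,\qquad|\gamma|\le1.
\]

\begin{definition}\label{D:kappa}
Let $\kappa$ be a finite measure on $[0,1]$. Let $\mathcal B$ be a complex Brownian motion with standard real and imaginary parts. Let $\tilde{\mathcal N}$ be an independent compensated Poisson measure of points $(t,re^{i\theta})$, $r>0$, with intensity $\frac{dt}t\frac{\kappa(dr)}{r^2}\frac{d\theta}{2\pi}$. For $t\ge\delta$, let $\Psi_\delta(t;x)$ solve
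\begin{equation}\label{SDE}
d\Psi=x\,dt+\sqrt{\tfrac{2\kappa(\{0\})}t}\,\Im\bigl\{(e^{i\Psi}-1)\,d\mathcal B\bigr\}+\int\Upsilon(\Psi(t-),\gamma)\,\tilde{\mathcal N}(dt,d\gamma)
\end{equation}
with $\Psi_\delta(\delta;x)=0$. With $\omega$ independent and uniform on $(0,2\pi)$, define $\xi_\kappa$ as the point process whose counting function is the limit of $x\mapsto\lfloor(\Psi_\delta(1;x)+\omega)/2\pi\rfloor$ as $\delta\downarrow0$, in the sense of finite-dimensional distributions.
\end{definition}

Existence of this limit is proved in Section~\ref{S:critical}. To a sequence we attach the following measures on $[0,1]$:
\[
\kappa_n(dr)=\frac1n\sum_{k<n}(k+1)\,r^2\,\mathbb P(|\alpha_k|\in dr).
\]

\begin{theorem}\label{T:sequence}
For a sequence, $\xi_n$ converges in distribution if and only if either the condition of Theorem~\ref{T:array}\textup{(iii)} holds or $\kappa_n$ converges weakly to a finite measure $\kappa$. In the second case the limit is $\xi_\kappa$. Every finite $\kappa$ occurs, different $\kappa$ give different laws, and no $\xi_\kappa$ is Poisson. The clock process corresponds to $\kappa=0$ and the \CBE\ process to $\kappa=\frac2\beta\delta_0$.
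\end{theorem}

Thus a sequence has \CBE\ statistics precisely when $(k+1)\E|\alpha_k|^2\to2/\beta$ and $(k+1)\E|\alpha_k|^4\to0$ in the Ces\`aro sense. It was suggested in \cite{KS} that a fourth moment condition might suffice here, and that the negative moment assumption in the Poisson regime should be superfluous. Both suggestions are confirmed. Indeed, $k\E|\alpha_k|^2\to\infty$ at any rate gives Poisson statistics. We also prove the conjecture of \cite[\S5]{KS} that the Pr\"ufer phase then converges to a Poisson jump process.

If $|\alpha_k|=r$ with probability $\sim c/k$ and $\alpha_k=0$ otherwise, then $\kappa=cr^2\delta_r$. Equation \eqref{SDE} shows that $\xi_{c\delta_1}$ is a superposition of clocks with Poisson--Dirichlet densities. An example of this kind is mentioned in \cite{KS}, and Najnudel and Nikeghbali \cite{NN1} obtained this process from randomized permutation matrices.

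Since \cite{KS}, similar transitions have been established for Schr\"odinger and Dirac operators \cite{KoN1,KoN2,KVV,MT,Nakano}. In particular, Kotani and Nakano \cite{KoN2} proved the analogue of the phase conjecture for power-decaying Schr\"odinger potentials, building on the proof by Allez and Dumaz \cite{AD} that Sine$_\beta$ becomes Poisson as $\beta\downarrow0$. These works give sufficient conditions; we know of no earlier converse.

Most of our effort goes into the converses at critical decay. The obstacle is that one spectrum does not determine an operator, and we are given only the law of a microscopic part of one spectrum. Theorem~\ref{T:inverse} shows that this law nevertheless determines the joint distribution of two features of a randomly chosen block of coefficients: its length and its value of $\prod(1-|\alpha_k|^2)$. The proof tilts the model by a power of the characteristic polynomial. That such tilting keeps the deformed coefficients independent is the idea behind the work of Bourgade, Nikeghbali and Rouault \cite{BNR}. Scaling limits of ratios of characteristic polynomials are studied in \cite{CNN,NN2,VV3}. What we must add is that the effect of the global tilt can be computed from the local limit alone.

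Section~\ref{S:basic} sets up the phase. Sections~\ref{S:fast}--\ref{S:slow} prove Theorem~\ref{T:array}(i),(iii) and all the sufficiency statements. The remaining converses occupy Sections~\ref{S:inverse} and~\ref{S:converse}. We do not know whether Theorem~\ref{T:array}(ii) extends to arrays converging to a general $\xi_\kappa$.

\subsection*{Notation}
Constants denoted $C$, or hidden in $\lesssim$ and $O(\cdot)$, never depend on $n$. We put $t_k=(k+1)/n$ and $v_k=\E|\alpha_k|^2$. The \emph{profile} is the measure
\[
m_n(dt,dr)=\sum_{k\le n-2}\delta_{t_k}(dt)\,r^2\,\mathbb P(|\alpha_k|\in dr)
\]
on $(0,1)\times[0,1]$. A bar denotes the first marginal, so $\bar m_n((s,t])=S_n^{(2)}(s,t)$. Convergence of profiles means vague convergence.

\section{The basic process}\label{S:basic}

We begin by recalling some facts from \cite[\S\S1--2]{KS}. The polynomials $\Phi_k^*(e^{i\theta}z)$ and $\Phi_k^*(z)$ have the same law. They have no zeros in $\D$, and we use the logarithm that vanishes at $0$. The Blaschke products $B_k=z\Phi_k/\Phi_k^*$ obey
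\begin{equation}\label{blaschke}
\Phi^*_{k+1}=(1-\alpha_kB_k)\Phi_k^*,\qquad B_{k+1}=z\,\frac{B_k-\bar\alpha_k}{1-\alpha_kB_k}.
\end{equation}
The deformed coefficients $\gamma_k=B_k(1)\alpha_k$ ($k\le n-2$) and $\gamma_{n-1}=B_{n-1}(1)e^{i\eta}$ have the same joint law as the $\alpha_k$ and $e^{i\eta}$.

Let $T_\gamma(\psi)=\psi+\Upsilon(\psi,\gamma)$. For $\gamma\in\D$ this is a lift of the M\"obius map $u\mapsto\frac{1-\gamma}{1-\bar\gamma}\frac{u-\bar\gamma}{1-\gamma u}$ of the circle, and
\[
T_\gamma'(\psi)=J(\gamma e^{i\psi}),\qquad J(\gamma)=\frac{1-|\gamma|^2}{|1-\gamma|^2}.
\]
For $0<\omega<2\pi$ we take the right-continuous version $T_{e^{i\omega}}(\psi)=2\pi\lfloor(\psi+\omega)/2\pi\rfloor$. Each $T_\gamma$ is non-decreasing, fixes $0$, and commutes with translation by $2\pi$.

Define a right-continuous process $\Psi(t;x)$, $0\le t\le1$, as follows. It starts at $0$, drifts at speed $x$, and at time $t_k$ receives a \emph{kick}, which replaces it by its image under $T_{\gamma_k}$. Then $\Psi(t_k-;x)$ is the relative Pr\"ufer phase $\psi_k(x/n)$ of \cite{KS}. By \eqref{blaschke}, for $|x|<\pi n$,
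\begin{equation}\label{phase}
\Psi(\tfrac kn;x)=\tfrac{kx}n-2\arg\Phi_k^*(e^{ix/n})+2\arg\Phi_k^*(1),\qquad\Psi(1;x)=2\pi N_n(x),
\end{equation}
where $N_n$ is the counting function of $\xi_n$, normalized by $N_n(0)=0$.

As $\xi_n$ has intensity $1/2\pi$ on $(-\pi n,\pi n]$, these processes are tight and their limit points have no fixed atoms. So $\xi_n$ converges if and only if the finite-dimensional distributions of $N_n$ do; see \cite{Kallenberg}.

\begin{lemma}\label{L:kick}
If $\gamma\in\overline\D$ is rotationally invariant, then
\begin{gather}
\E T_\gamma(\psi)=\psi,\qquad\E|T_\gamma(\psi)-T_\gamma(\phi)|=|\psi-\phi|,\label{iso}\\
2|e^{i\psi}-1|^2\,\E|\gamma|^2\le\E\Upsilon(\psi,\gamma)^2\lesssim\E|\gamma|^2.\label{var}
\end{gather}
If $\omega$ is uniform and independent of $\gamma$, then $T_{e^{i\omega}}\circ T_\gamma$ has the law of $T_{e^{i\omega}}$.
\end{lemma}

\begin{proof}
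The series for $\Upsilon$ gives $\E\Upsilon=0$ and $\E\Upsilon^2=2\sum\ell^{-2}|e^{i\ell\psi}-1|^2\E|\gamma|^{2\ell}$. The second identity in \eqref{iso} follows from the first by monotonicity. Each map in the last claim is determined by the position of its one jump in $(0,2\pi]$, and \eqref{iso} shows that this position is uniform.
\end{proof}

To \emph{cut} at $t_k$ means to replace $\gamma_k$ by an independent uniform point of the circle. The increments of $\Psi/2\pi$ between successive cuts are independent, and are the counting functions of smaller matrices of the same kind.

\begin{coro}\label{C:surgery}
\textup{(a)} Switching off the drift on a deterministic set of times of measure $\epsilon$ changes $\Psi(t;x)$ by at most $\epsilon|x|$ in $L^1$.

\noindent\textup{(b)} Fix $x_1,\dots,x_p$. Let $0<\delta<T<1$, and let $\Psi^n$ be the process restarted from $0$ at time $\delta$. The law of $(N_n(x_\mu))_\mu$ is within $O(\delta+1-T)$ in total variation of that of $(\lfloor(\Psi^n(T;x_\mu)+\omega)/2\pi\rfloor)_\mu$.

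\noindent\textup{(c)} Cutting at the times $t_k$, $k\in A$, changes $\Psi(t;x)$ by at most $\pi\sum_{k\in A}\E|e^{i\Psi(t_k-;x)}-1|$ in $L^1$.
\end{coro}

\begin{proof}
By \eqref{iso}, a common kick preserves the $L^1$ distance between two processes. This gives (a). For (b), switch off the drift outside $(\delta,T]$. The early kicks fix $0$, and by Lemma~\ref{L:kick} the late ones are absorbed into the last. For (c), note that $\E|T_\gamma(\psi)-T_{\gamma'}(\psi)|\le2\operatorname{dist}(\psi,2\pi\Z)$ by \eqref{iso}, and use the triangle inequality at each cut.
\end{proof}

The second part of the next lemma refines the two-eigenvalue estimate of \cite{Stoiciu}.

\begin{lemma}\label{L:moments}
For real $x$ and $|s|\le s_0$,
\begin{equation}\label{subgauss}
\E\exp\{s[\Psi(t;x)-tx]\}\le\exp\{C(s_0)s^2t|x|\}.
\end{equation}
For $x\ge0$, with $\langle\cdot\rangle$ denoting the fractional part,
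\begin{gather}
\E\bigl\{N_n(x)(N_n(x)-1)\bigr\}=\frac x\pi\int_0^1\E\Bigl\lfloor\frac{\Psi(t;x)}{2\pi}\Bigr\rfloor\,dt,\label{factorial}\\
D_n(x):=\E N_n(x)-\Var N_n(x)=\frac x\pi\int_0^1\E\Bigl\langle\frac{\Psi(t;x)}{2\pi}\Bigr\rangle\,dt\in\Bigl[0,\frac{x^2}{4\pi^2}\Bigr].\label{defect}
\end{gather}
\end{lemma}

\begin{proof}
Conjugating the $\gamma_k$ turns $\Psi(t;x)$ into $-\Psi(t;-x)$, so assume $x\ge0$. Let $g$ be continuous and affine between consecutive integers. Kicks preserve both the mean and each interval $[2\pi j,2\pi(j+1)]$, so they do not change $\E g(\Psi/2\pi)$. Hence
\[
\E g\bigl(\tfrac{\Psi(t;x)}{2\pi}\bigr)=g(0)+\tfrac x{2\pi}\int_0^t\E g'\bigl(\tfrac{\Psi(u;x)}{2\pi}\bigr)\,du.
\]
Interpolating $j(j-1)$ gives \eqref{factorial}, and \eqref{defect} follows because $\E\Psi(t;x)=tx$. Interpolating $e^{2\pi sj}$ gives $g(u)\ge e^{2\pi su}$ and $g'\le(e^{2\pi s}-1)g$, for either sign of $s$. Integrating the resulting differential inequality gives \eqref{subgauss}.
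\end{proof}

In particular, when $\xi_n$ converges, so do all moments of $N_n(x)$.

Lastly, we need a form of the reversal symmetry of \cite[Proposition B.2]{KN}. Let $\Theta,\Theta^*$ be the polynomials of degree $n-1-l$ generated by \eqref{szego} from the coefficients $-e^{i\eta}\bar\alpha_{n-2},\dots,-e^{i\eta}\bar\alpha_l$. These coefficients are independent of $\eta$ and have the law of $\alpha_{n-2},\dots,\alpha_l$. We have
\begin{equation}\label{reverse}
\Phi_n^*=\Theta^*\Phi_l^*-e^{i\eta}z\,\Theta\,\Phi_l.
\end{equation}
To see this, write \eqref{szego} using the matrices $M(\alpha)=\bigl[\begin{smallmatrix}1&-\bar\alpha\\-\alpha&1\end{smallmatrix}\bigr]$ and $\diag(z,1)$. Conjugation by $\diag(-e^{i\eta},1)$ followed by transposition takes $M(\alpha)$ to $M(-e^{i\eta}\bar\alpha)$; apply this to the factors with index at least $l$. The case $l=0$ shows that reversing the coefficients preserves the law of $\xi_n$.

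\section{Fast decay}\label{S:fast}

\begin{proof}[Proof of Theorem~\ref{T:array}(i)]
If $\bar m_n\to0$, then \eqref{var} shows that the process in Corollary~\ref{C:surgery}(b) satisfies $\Psi^n(T;x)\to(T-\delta)x$ in $L^2$. Letting $\delta\downarrow0$ and $T\uparrow1$ gives the clock process.

Conversely, suppose the limit is the clock process and take $x=2\pi$. The martingale $\Psi(t;2\pi)-2\pi t$ has final variance $4\pi^2\Var N_n(2\pi)\to0$. Thus it tends to $0$ in $L^2$ uniformly in $t$, and by \eqref{var},
\[
\sum_kv_k\,\E|e^{i\Psi(t_k-;2\pi)}-1|^2\to0.
\]
The expectations here equal $|e^{2\pi it_k}-1|^2+o(1)$ uniformly in $k$. Hence $\bar m_n\to0$ on compact subsets of $(0,1)$.
\end{proof}

\section{Critical decay}\label{S:critical}

\begin{prop}\label{P:critical}
If $m_n\to\frac{dt}t\otimes\kappa$, then the limit in Definition~\ref{D:kappa} exists and $\xi_n$ converges to $\xi_\kappa$.
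\end{prop}

\begin{proof}
On $[\delta,1]$, equation \eqref{SDE} has finitely many jumps with $|\gamma|>\frac12$, and their compensator vanishes. Between them the coefficients are Lipschitz. So there is a unique solution, and between the large jumps it depends continuously in probability on the initial data \cite[\S IV.9]{IW}.

Fix $\vec x\in\R^p$ and regard the phases as vectors. We claim that $\Psi^n(T)$ converges in law to $\Psi_\delta(T)$ for $\delta<T<1$. By Corollary~\ref{C:surgery}(b), the proposition then follows on letting $T\uparrow1$ and $\delta\downarrow0$.

For $\frac12<R<1$, replace every $\gamma$ with $|\gamma|>R$ by $R\gamma/|\gamma|$, in both processes. By \eqref{iso} and Parseval's identity, this changes $\Psi^n(T)$ in $L^1$ by at most
\[
C\,\bar m_n([\delta,T])\Bigl(\sum_\ell\ell^{-2}(1-R^\ell)^2\Bigr)^{1/2},
\]
which tends to $0$ as $R\uparrow1$, uniformly in $n$. The change in $\Psi_\delta(T)$ tends to $0$ in probability, by induction over the large jumps. So it suffices to treat the truncated processes.

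Fix $\vec\lambda\in\R^p$. We work with functions $g$ for which $e^{-i\vec\lambda\cdot\psi}g(\psi)$ is $2\pi$-periodic in each coordinate, and put $\|g\|_j=\max_{|\nu|\le j}\|\partial^\nu g\|_\infty$. Let $P_rg(\psi)$ be the average of $g(T_\gamma\psi_1,\dots,T_\gamma\psi_p)$ over $|\gamma|=\min(r,R)$. Then
\begin{equation}\label{C3}
\|P_rg\|_3\le(1+C_Rr^2)\|g\|_3.
\end{equation}
Indeed, in the chain rule the highest derivative of $g$ has a positive coefficient with mean $1+O(r^2)$. Each lower derivative has a coefficient of size $O(r)$ and mean $O(r^2)$, and differs from its value at $\psi$ by $O(r)\|g\|_3$.

By Taylor's theorem, $L_rg=r^{-2}(P_rg-g)$ obeys $\|L_rg\|_0\lesssim\|g\|_2$. It is a continuous function of $(r,g)\in[0,1]\times C^2$ once we set
\[
L_0g=\sum_{\mu,\nu}\Re\bigl\{(e^{i\psi_\mu}-1)(e^{-i\psi_\nu}-1)\bigr\}\,\partial_\mu\partial_\nu g.
\]
Let $f^n_t(\psi)$ be the expectation of $e^{i\vec\lambda\cdot\Psi^n(T)}$ when the process is started from $\psi$ at time $t$. Then
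\begin{equation}\label{backward}
f_t^n=e^{i\vec\lambda\cdot\psi}+\int_t^T\vec x\cdot\nabla f_s^n\,ds+\int_{(t,T]\times[0,1]}L_rf^n_s\;m_n(ds,dr).
\end{equation}
By \eqref{C3}, the $f_t^n$ with $\delta\le t\le T$ are bounded in $C^3$. By \eqref{backward} they are asymptotically equicontinuous in $t$. So every subsequence has a further subsequence converging in $C^2$, uniformly in $t$, to a continuous solution $f_t$ of \eqref{backward} with $\frac{ds}s\otimes\kappa$ in place of $m_n$. This is the backward equation for the truncated form of \eqref{SDE}. It\^o's formula gives $f_\delta(0)=\E e^{i\vec\lambda\cdot\Psi_\delta(T)}$, which proves the claim.
\end{proof}

\begin{lemma}\label{L:cesaro}
For a sequence, $\kappa_n\to\kappa$ if and only if $m_n\to\frac{dt}t\otimes\kappa$. Every finite $\kappa$ arises in this way.
\end{lemma}

\begin{proof}
For $T<1$ we have $\int_{t\le T}t\,m_n(dt,\cdot)=\frac{\lfloor nT\rfloor}n\kappa_{\lfloor nT\rfloor}$. This gives the forward implication. If $m_n$ converges, then $\sum_{j\le k<2j}v_k$ is bounded in $j$. So the range $t\le\epsilon$ contributes $O(\epsilon)$ to the integral, and the reverse implication follows.

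Given $\kappa\neq0$, let $\epsilon_k^2=\kappa([0,1])/(k+1)$. For large $k$, let $\kappa^{(k)}$ be the image of $\kappa$ under the nearest-point map onto $[\epsilon_k,1-\epsilon_k]$. The measure $(k+1)^{-1}r^{-2}\kappa^{(k)}(dr)$ has mass at most one. Put the remaining mass at $0$ and take the result as the law of $|\alpha_k|$.
\end{proof}

By the theorem of Killip and Nenciu \cite[Theorem 1.2 and Proposition B.2]{KN}, the sequence with $|\alpha_k|^2\sim\mathrm{Beta}(1,\beta(k+1)/2)$ has exactly the circular $\beta$ ensemble as its eigenvalues. For this sequence $\kappa_n\to\frac2\beta\delta_0$. Thus $\xi_{(2/\beta)\delta_0}$ is the \CBE\ process. The two limits in Theorem~\ref{T:array}(ii) say precisely that $m_n\to\frac2\beta\frac{dt}t\otimes\delta_0$, so their sufficiency is proved.

We will also need a weak form of level repulsion.

\begin{lemma}\label{L:repulsion}
The counting function of the \CBE\ process obeys $\E\{N(x)(N(x)-1)\}=o(x^2)$ as $x\downarrow0$.
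\end{lemma}

\begin{proof}
Use the sequence with $|\alpha_k|^2=\min\{\frac14,\frac2{\beta(k+1)}\}$. If $|\gamma|=r\le\frac12$, then $T_\gamma(\psi)/\psi$ has mean $1$, is at least $\frac13$, and is within $4r$ of $1$. For $1<q\le2$ its $L^q$ norm is therefore at most $1+C(q-1)r^2$. If $q$ is close to $1$, the $k$th kick multiplies $\|\Psi\|_q$ by at most $1+\frac1{2(k+1)}$. Summing the drift gives $\|\Psi(t;x)\|_q\lesssim\frac xn\sum_{j\le n}\sqrt{n/j}\lesssim x$ for $t<1$. Now use $\lfloor u\rfloor\le u^q$ in \eqref{factorial}.
\end{proof}

\section{Slow decay}\label{S:slow}

As in Minami's method \cite{Minami}, used for CMV matrices in \cite{KS,Stoiciu}, we divide the matrix into independent blocks. No localization estimate is needed, because we may choose where to cut. Indeed, by \eqref{var} and \eqref{defect},
\begin{equation}\label{budget}
\sum_kv_k\,\E|e^{i\Psi(t_k-;x)}-1|^2\le\tfrac12\Var\Psi(1;x)\le\pi|x|.
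\end{equation}
Suppose $I_n$ are intervals with $\bar m_n(I_n)\to\infty$ and $x_1,\dots,x_p$ are given. Summing \eqref{budget} over the $x_\mu$, we find $t_k\in I_n$ for which the cost of cutting in Corollary~\ref{C:surgery}(c) is $o(1)$ for every $x_\mu$.

\begin{prop}\label{P:poisson}
The following are equivalent:

\noindent\textup{(a)} $\bar m_n(I)\to\infty$ for every non-degenerate interval $I\subset(0,1)$;

\noindent\textup{(b)} $\xi_n$ converges to the Poisson process;

\noindent\textup{(c)} $D_n(x)\to0$ for every $x>0$.

\noindent In this case the finite-dimensional distributions of $\Psi(t\pm;x)/2\pi$ converge to those of the number of points in $[0,t]\times[0,x]$ of a planar Poisson process of intensity $1/2\pi$ \textup{(}counted negatively if $x<0$\textup{)}.
\end{prop}

\begin{proof}
Assume (a) and fix $x_1,\dots,x_p\in[-L,L]$. Divide $(0,1)$ into $K$ equal intervals and cut once in each, at total cost $o(1)$. The blocks give independent point processes on $[-L,L]$, each with constant intensity and mean number of points $\lambda=O(L/K)$. By \eqref{defect} and rotational invariance, the second factorial moment of this number is at most $\lambda^2$. So the configurations with two or more points account for at most $\lambda^2$ of the intensity measure. The same holds for a Poisson process of that intensity, and hence the two laws are $O(\lambda^2)$ apart in total variation. The total error over all blocks is $O(L^2/K)$. Moving $t$ back to the preceding cut costs $O(L/K)$ in $L^1$. Letting $n\to\infty$ and then $K\to\infty$ proves the last assertion, and with it (b).

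That (b) implies (c) follows from convergence of moments.

Assume (c). By \eqref{defect}, the functions $t\mapsto e^{-ixt}\E e^{i\Psi(t;x)}$ converge in $L^1(0,1)$ to $e^{-ixt}$. They are constant between kicks and, by \eqref{iso} and \eqref{var}, jump by $O(v_k)$ at $t_k$. Lower semicontinuity of total variation gives $\liminf\bar m_n(I)\gtrsim x|I|$ with an absolute constant. As $x$ is arbitrary, (a) follows.
\end{proof}

This proves Theorem~\ref{T:array}(iii). The same device shows that in the cases that remain, the profiles cannot blow up even at a single point.

\begin{prop}\label{P:bounded}
Suppose that either \textup{(a)} an array has the \CBE\ process as its limit, or \textup{(b)} a sequence has a limit other than the Poisson process. Then $\sup_n\bar m_n(K)<\infty$ for every compact $K\subset(0,1)$.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, there are intervals $I_n$ shrinking to some $c\in(0,1)$ with $\bar m_n(I_n)\to\infty$. Given $x>0$, cutting at a suitable $t_k\in I_n$ yields $N_n(x)=N'+N''+o(1)$ in $L^1$, and hence in $L^2$ by \eqref{subgauss}. Here $N'$ and $N''$ are independent, with means tending to $cx/2\pi$ and $(1-c)x/2\pi$. Thus the limit obeys $\E\{N(x)(N(x)-1)\}\ge2c(1-c)(x/2\pi)^2$. In case (a) this contradicts Lemma~\ref{L:repulsion}.

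In case (b), $N'$ has the law of $N_{k+1}(t_kx)$. Write $D=\lim D_n$ and apply \eqref{defect} to $N''$ to get
\[
0\le D(x)-D(cx)\le(1-c)^2x^2/4\pi^2\qquad(x>0).
\]
Replacing $n$ by $\lfloor nc/c'\rfloor$ moves $c$ to any other $c'\in(0,1)$, so this holds for every $c$. Hence $D$ is constant, and $D\equiv0$ by \eqref{defect}. By Proposition~\ref{P:poisson} the limit is Poisson, a contradiction.
\end{proof}

\section{The inverse problem}\label{S:inverse}

The eigenvalue process cannot distinguish a cluster of nearby kicks from their composition. We first remove this ambiguity.

\begin{definition}
Suppose $m_n\to m$, a Radon measure, and call $t\in(0,1)$ \emph{regular} if $\bar m(\{t\})=0$. The array is \emph{tame} if in addition the following hold.

\noindent(a) For regular $s<t$, the variable $X_n(s,t)=-\sum_{s<t_k\le t}\log(1-|\alpha_k|^2)$ converges in law to some $X(s,t)\in[0,\infty]$.

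\noindent(b) For compact $K\subset(0,1)$, the sum of $v_jv_k$ over $t_j,t_k\in K$ with $0<t_k-t_j<\epsilon$ tends to $0$ as $n\to\infty$ and then $\epsilon\downarrow0$.
\end{definition}

We write $\Pi_a(s,t)=\E e^{-aX(s,t)}$ for $a>0$. This is multiplicative over adjacent intervals. Since $\Pi_1(s,t)=\lim\prod(1-v_k)$,
\begin{equation}\label{Pi1}
1-\bar m((s,t))\le\Pi_1(s,t)\le e^{-\bar m((s,t))}.
\end{equation}
In particular, $\Pi_a$ is continuous on pairs of regular points. If $m_n\to m$ and every point is regular, then $v_k\to0$ locally uniformly. The array is then automatically tame, and
\begin{equation}\label{levy}
-\log\Pi_a(s,t)=\int_{(s,t)\times[0,1]}\phi_a(r)\,dm,\qquad\phi_a(r)=\frac{1-(1-r^2)^a}{r^2},\quad\phi_a(0)=a.
\end{equation}

\begin{lemma}\label{L:merge}
Suppose $m_n\to m$. Along a subsequence there is a tame array with the same regular points whose eigenvalue process has the same limit points. The latter also holds when both arrays are truncated to size $\lfloor nT\rfloor$, $0<T<1$. If every point is regular, the array is unchanged.
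\end{lemma}

\begin{proof}
The maps $T_\gamma$, $\gamma\in\D$, form a group. Explicitly, $T_{\gamma'}\circ T_\gamma=T_{\gamma''}$ with
\[
\gamma''=\frac{\gamma+\zeta}{1+\bar\gamma\zeta},\qquad\zeta=\frac{1-\gamma}{1-\bar\gamma}\,\gamma'.
\]
If $\gamma,\gamma'$ are independent and rotationally invariant, then so are $\gamma,\zeta$, and hence $\gamma''$ is rotationally invariant. By the chain rule $J(\gamma'')=J(\gamma)J(\gamma')$. Also, $1-\E J(\gamma)^{1/2}$ is comparable to $\E|\gamma|^2$: for $|\gamma|=r$ it is continuous and positive on $(0,1]$, and asymptotic to $r^2/4$ at $0$. So the coefficient of a composition of kicks has second moment comparable to $\min(1,\sum v_k)$.

Enumerate the atoms $c_j$ of $\bar m$ and put $I_{n,j}=(c_j-\epsilon_n,c_j+\epsilon_n)$. Let $\epsilon_n\to0$ so slowly that $\bar m_n(I_{n,j})\to\bar m(\{c_j\})$ for every $j$. Let $j_n\to\infty$ so slowly that the $I_{n,j}$ with $j\le j_n$ are disjoint subsets of $(0,1)$ of total length $o(1)$. In each of them, replace one kick by the composition of all, and the others by the identity. With the drift switched off on these intervals, the old and new phases agree outside them. So Corollary~\ref{C:surgery}(a) gives the assertions about eigenvalue processes. (The kicks in an interval containing the point of truncation are absorbed into the boundary condition, by Lemma~\ref{L:kick}.)

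Pass to a subsequence along which the new profiles converge. By the first paragraph, the limiting marginal is at most $C\bar m$ and has an atom at every $c_j$. For fixed $j_0$ and small $\epsilon$, each pair in (b) contains a kick other than the first $j_0$ merged ones. The limit in (b) is therefore $\lesssim\sup\{\bar m(\{c_j\}):j>j_0,\ c_j\in K\}$, which is arbitrarily small. A further subsequence gives (a) on a countable dense set of regular points. It extends to all regular points because $1-\E e^{-X_n(s,t)}\le\bar m_n((s,t])$.
\end{proof}

\begin{theorem}\label{T:inverse}
Suppose that the eigenvalue process of a tame array converges to $\xi$. Choose $(s,t)$ uniformly from $\{0<s<t<1\}$. Then the law of $\bigl(t-s,\,X(s,t)\bigr)$ depends only on the law of $\xi$.
\end{theorem}

The proof occupies the rest of this section. To \emph{tilt by} a positive random variable $W$ means to pass to the expectation $\tE\{\cdot\}=\E\{W\,\cdot\}/\E W$. Let
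\[
\Omega=\{(a,b)\in\mathbb C^2:|a|+|b|<2\Re(a+b)<\epsilon_0\},
\]
where $\epsilon_0\le\frac1{16}$ is a small absolute constant. This set is open and convex. Fix a real $x\ne0$ and a complex $a$ with $(a,\bar a)\in\Omega$; constants may depend on both. For $1+|x|\le y\le\infty$ put
\[
w=e^{ix/n},\quad z=e^{-y/n},\quad\zeta_n=\frac{\Phi_n^*(w)}{\Phi_n^*(1)},\quad W_k=\biggl|\Bigl(\frac{\Phi_k^*(1)}{\Phi_k^*(z)}\Bigr)^{a}\biggr|^2.
\]
Let $\mathcal L_{n,y}$ be the law of $\zeta_n$ after tilting by $W_n$. For finite $y$ we will see that this is governed by $\xi$. For $y=\infty$ we have $W_n=\prod|(1-\gamma_k)^a|^2$, so the $\gamma_k$ remain independent and we can compute. The main step is to show that the limits $y\to\infty$ and $n\to\infty$ commute.

We start with $y=\infty$. Writing $\gamma=re^{i\theta}$, let
\[
H(a,b;r)=\int_0^{2\pi}(1-\gamma)^{-a}(1-\bar\gamma)^{-b}\,\tfrac{d\theta}{2\pi}={}_2F_1(a,b;1;r^2).
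\]
The power series gives, with an absolute constant,
\begin{equation}\label{Hbound}
|H(a,b;r)-1|\le C|ab|r^2\qquad(|a|,|b|\le\tfrac14,\ 0\le r\le1).
\end{equation}
Euler's transformation $H(a,b;r)=(1-r^2)^{1-a-b}H(1-a,1-b;r)$ gives
\begin{equation}\label{euler}
\int_0^{2\pi}J(\gamma)^q(1-\gamma)^a(1-\bar\gamma)^b\,\tfrac{d\theta}{2\pi}=(1-r^2)^{1+a+b-q}H(1+a-q,1+b-q;r).
\end{equation}

By \eqref{szego}, the column vector $(u,u^*)=(\Phi_k(w)/\Phi_k(1),\Phi_k^*(w)/\Phi_k^*(1))$ is advanced one step by $G(\gamma_k)Z$, where
\[
Z=\diag(w,1),\qquad G(\gamma)=\begin{bmatrix}1+\bar\Gamma&-\bar\Gamma\\-\Gamma&1+\Gamma\end{bmatrix},\qquad\Gamma=\frac\gamma{1-\gamma}.
\]
For $(a,b)\in\Omega$ put $p=b/(a+b)$, and use the coordinates $\sigma=pu+(1-p)u^*$ and $d=u-u^*$. Then $G(\gamma)$ acts by
\begin{equation}\label{coords}
\sigma\mapsto\sigma+\frac{b\bar\Gamma-a\Gamma}{a+b}\,d,\qquad d\mapsto(1+\Gamma+\bar\Gamma)d=J(\gamma)d.
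\end{equation}
The increment of $\sigma$ has mean zero against the weight $(1-\gamma)^a(1-\bar\gamma)^b$, because $i(b\bar\Gamma-a\Gamma)$ is the logarithmic derivative of that weight in $\theta$.

\begin{lemma}\label{L:product}
Let $q=1+\Re a$. Take at most $n$ independent rotationally invariant $\gamma_k,\dots,\gamma_l\in\overline\D$ and tilt by $\prod|(1-\gamma_j)^a|^2$. Then $\tE\|G(\gamma_l)Z\cdots G(\gamma_k)Z\|^q\lesssim1$, uniformly in their laws.
\end{lemma}

\begin{proof}
Take $b=\bar a$ and consider one factor, with $v=\E|\gamma|^2$. The weight has mean at least $1$. So \eqref{Hbound} and \eqref{euler} give, for small $\epsilon_0$,
\[
\tE J^q\le\E\bigl\{(1-|\gamma|^2)^{\Re a}(1+C|a|^2|\gamma|^2)\bigr\}\le1-\tfrac12v\Re a.
\]
In particular $\tE J\le1$. Since $q-2\Re a<1$, we also have $\tE\min(|\Gamma|^2,|\Gamma|^q)\lesssim v$. Apply the elementary inequality
\[
|Y+\Delta|^q\le|Y|^q+q|Y|^{q-2}\Re\langle Y,\Delta\rangle+C\min(|Y|^{q-2}|\Delta|^2,|\Delta|^q)
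\]
to $Y=(\sigma,d)$ and its increment $\Delta$ under \eqref{coords}. The linear term has non-positive mean. As $|\Delta|\lesssim|d\,\Gamma|$ and $|Y|^{q-2}\le|d|^{q-2}$, the last term has mean $O(v|d|^q)$. Hence, for a large constant $K$, the matrix $G(\gamma)$ does not increase the mean of $|Y|^q+K|d|^q$. The matrix $Z$ multiplies this quantity by at most $1+O(1/n)$.
\end{proof}

The next lemma shows that a short block has little effect, even after tilting and however strong its randomness.

\begin{lemma}\label{L:end}
If $y\le n$ and $k\le n$, then $\E W_k\ge1$ and $\E W_k^2\le e^{Cky/n}$. If $k<n$ and either $y\le n$ or $y=\infty$, then after tilting by $W_k$,
\begin{equation}\label{endest}
\tE\min\bigl\{1,|\log\Phi_k^*(w)-\log\Phi_k^*(1)|\bigr\}\lesssim\bigl(\tfrac kn+\tfrac1y\bigr)^{1/2}.
\end{equation}
The constants do not depend on the laws of the coefficients.
\end{lemma}

\begin{proof}
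Put $h=y/n$, $k'=k+1/h$, and
\[
g(u)=u\,\partial_u\log\Phi_k^*(u),\qquad F(u)=\Bigl(\frac{\Phi_k^*(u)}{\Phi_k^*(uz)}\Bigr)^a=\sum_{j\ge0}F_ju^j.
\]
We treat finite $y$. When $y=\infty$, all terms involving $g(uz)$ vanish and the argument only simplifies. By rotational invariance, $\E W_k=\sum\E|F_j|^2\ge1$. Since $\Phi_k^*$ has no zeros in $\D$, we have $\Re g\le k/2$ there, and so $\log|\Phi_k^*(1)/\Phi_k^*(z)|\le kh/2$.

Let $Y(\theta)=\arg\Phi_k^*(e^{i\theta})-\arg\Phi_k^*(1)$. We claim that for real kernels with $|K(\theta)|\lesssim h(h+|\theta|)^{-2}$,
\begin{equation}\label{kernel}
\E\exp\int_{-\pi}^\pi K(\theta)Y(\theta)\,d\theta\le e^{Ckh}.
\end{equation}
Apply Jensen's inequality with the probability density $\rho(\theta)=\frac14h^{1/2}(h+|\theta|)^{-3/2}$ on $\R$. Since $(K/\rho)^2\lesssim h/(h+|\theta|)$, \eqref{phase} and \eqref{subgauss} give $\E e^{KY/\rho}\le e^{Ckh}$ for each $\theta$, which proves \eqref{kernel}.

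By the Poisson formula, \eqref{kernel} applies to $\arg\Phi_k^*(z)-\arg\Phi_k^*(1)$. This yields the bound on $\E W_k^2$. Differentiating the Schwarz formula gives
\[
g(u)=\int_{-\pi}^\pi\frac{2iue^{i\theta}}{(e^{i\theta}-u)^2}\,Y(\theta)\,\frac{d\theta}{2\pi}.
\]
So \eqref{kernel} also applies to the real and imaginary parts of $hg(u)$ when $u=ze^{i\vartheta}$ with $|\vartheta|\le h$. For such $u$, the Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{gbound}
\tE|g(u)|\le\tfrac1{2h}\log\bigl(\E W_k^2\;\E e^{2h|g(u)|}\bigr)\lesssim k'.
\end{equation}

Next, $\sum j|F_j|^2$ is the average over $|u|=1$ of $uF'\bar F=a|F|^2[g(u)-g(uz)]$. Divide by $a$, take real parts, and use $\Re g\le k/2$. Then take expectations, using rotational invariance and \eqref{gbound}. As $\Re(1/a)>0$, we obtain $\sum j\,\E|F_j|^2\lesssim k'\,\E W_k$. Consequently, for $u\in\D$,
\[
\tE\Bigl|\frac{F'(u)}{F(1)}\Bigr|^2=\frac{\sum j^2|u|^{2j-2}\E|F_j|^2}{\E W_k}\lesssim\frac{k'}{1-|u|}.
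\]
Join $1$ to $w$ by two radial segments and an arc of radius $1-|x|/n$. The variation of $F/F(1)$ along this path has tilted mean $O(\sqrt{k'/n})$. When this variation is at most $\frac12$, twice its value bounds $|\log F(w)-\log F(1)|$. Finally,
\[
\log\Phi_k^*(w)-\log\Phi_k^*(1)=a^{-1}[\log F(w)-\log F(1)]+i\int_0^{x/n}g(ze^{i\vartheta})\,d\vartheta,
\]
and \eqref{gbound} controls the integral.
\end{proof}

The first part of the next proof is the argument used for ratios of characteristic polynomials in \cite{CNN,NN2}.

\begin{lemma}\label{L:local}
For finite $y$, $\mathcal L_{n,y}$ converges to a law that depends only on $a,x,y$ and the law of $\xi$.
\end{lemma}

\begin{proof}
For $u\in\{w,z\}$, let $g_n(s)=\log(1-ue^{-is/n})-\log(1-e^{-is/n})$. Its integral over a period vanishes, so
\[
\log\Phi_n^*(u)-\log\Phi_n^*(1)=\int_{-\pi n}^{\pi n}g_n(s)\,d\bigl[N_n(s)-\tfrac s{2\pi}\bigr].
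\]
For $R\le|s|\le\pi n$ with $R$ large, $g_n=O(|s|^{-1})$ and $g_n'=O(s^{-2})$. By \eqref{defect}, $\Var N_n(s)\le|s|/2\pi$. Integration by parts shows that this range contributes $O(R^{-1/2})$ in $L^1$, uniformly in $n$. On $[-R,R]$, the functions $g_n$ converge in $L^1$ and locally uniformly away from $0$ and $x$, and $\xi$ has no fixed atoms. Hence $(\zeta_n,W_n)$ converges in law to a limit determined by $\xi$. Lemma~\ref{L:end} shows that $W_n$ is uniformly integrable with mean at least $1$, so the tilted laws converge too.
\end{proof}

\begin{prop}\label{P:commute}
For a tame array, the Prokhorov distance between $\mathcal L_{n,y}$ and $\mathcal L_{n,\infty}$ tends to $0$ as $n\to\infty$ and then $y\to\infty$.
\end{prop}

\begin{proof}
Choose a small $\delta$ such that $\delta$ and $1-\delta$ are regular. Put $k=\lfloor\delta n\rfloor$ and $l=n-1-k$. By \eqref{blaschke} and \eqref{reverse},
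\[
\Phi_n^*=\Phi_k^*\,\Theta^*Q,\qquad Q=\prod_{j=k}^l(1-\alpha_j'B_j),
\]
where $\alpha_j'=\alpha_j$ for $j<l$ and $\alpha_l'=e^{i\eta}\Theta/\Theta^*$. Let $\E'$ denote expectation conditional on $\Phi_k$ and $\Theta$. Under it, the $\alpha_j'$ are independent and rotationally invariant at each point of $\overline\D$.

We first show that $Q(z)$ can be removed from the tilt. Averaging \eqref{blaschke} over the argument of $\alpha_j$, with $r=|\alpha_j|$, shows that $1-|B_{j+1}(z)/z|^2$ has conditional mean
\[
\frac{(1-|B_j(z)|^2)(1-r^2)}{1-r^2|B_j(z)|^2}\ge1-|B_j(z)|^2-r^2.
\]
Thus $\E'|B_{j+1}(z)|^2\le z^2(\E'|B_j(z)|^2+v_j)$, while $|B_k(z)|\le z$. The terms of $\log Q(z)$ are martingale differences. With $v'_{k-1}=v'_l=1$ and $v'_j=v_j$ otherwise, it follows that
\begin{equation}\label{Qsmall}
\E'|\log Q(z)|^2\le\frac{\pi^2}6\sum_{k-1\le i<j\le l}v_i'v_j'\,e^{-2y(t_j-t_i)}.
\end{equation}
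By tameness and the choice of $\delta$, the right side tends to $0$ as $n\to\infty$ and then $y\to\infty$. Using \eqref{Hbound} one factor at a time, $\E'|Q(u)^{\pm4a}|^2\le\prod(1+Cv'_j)\le C_\delta$ for $|u|\le1$. H\"older's inequality now bounds
\[
\E'\Bigl|\,\bigl|(Q(1)/Q(z))^a\bigr|^2-\bigl|Q(1)^a\bigr|^2\Bigr|
\]
by $C_\delta$ times the square root of the right side of \eqref{Qsmall}. Since $\E'|Q(1)^a|^2\ge1$, tilting by $W_n$ is asymptotically the same, in total variation, as tilting by
\begin{equation}\label{producttilt}
W_k\cdot\biggl|\Bigl(\frac{\Theta^*(1)}{\Theta^*(z)}\Bigr)^a\biggr|^2\cdot\prod_{j=k}^l\bigl|(1-\gamma_j')^a\bigr|^2,\qquad\gamma_j'=(\alpha_j'B_j)(1).
\end{equation}
For $y=\infty$ the two tilts are identical.

The $\gamma_j'$ are rotationally invariant, and are independent of each other, of $\Phi_k$ and of $\Theta$. This independence survives the tilt \eqref{producttilt}. By \eqref{reverse},
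\[
\zeta_n=\begin{bmatrix}0&1\end{bmatrix}G(\gamma_l')\diag\Bigl(\tfrac{\Theta(w)}{\Theta(1)},\tfrac{\Theta^*(w)}{\Theta^*(1)}\Bigr)Z\,G(\gamma_{l-1}')Z\cdots G(\gamma_k')Z\begin{bmatrix}\Phi_k(w)/\Phi_k(1)\\ \Phi_k^*(w)/\Phi_k^*(1)\end{bmatrix}.
\]
Apply \eqref{endest} to $\Phi_k^*$ and to $\Theta^*$, and recall that $\Phi_k(w)=w^k\overline{\Phi_k^*(w)}$. The four ratios in this formula are then close to $1$ in probability when $\delta+1/y$ is small. By Lemma~\ref{L:product}, the remaining matrices are tight uniformly in $n$, $y$ and $\delta$. So replacing the four ratios by $1$ changes the law of $\zeta_n$ by an amount that vanishes with $\delta+1/y$, uniformly in large $n$. After this replacement the law does not depend on $y$. As $\delta$ can be arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inverse}]
By Lemma~\ref{L:local} and Proposition~\ref{P:commute}, $\mathcal L_{n,\infty}$ converges to a limit determined by $\xi$. By Lemma~\ref{L:product}, so does its mean.

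To compute this mean, define for $(a,b)\in\Omega$
\[
\lambda_k(a,b)=\frac{\E\{(1-|\alpha_k|^2)^{a+b}H(a,b;|\alpha_k|)\}}{\E H(-a,-b;|\alpha_k|)}.
\]
By \eqref{Hbound}, if $\epsilon_0$ is small enough then
\[
|\lambda_k|\le\frac{1-v_k\Re(a+b)+C|ab|v_k}{1-C|ab|v_k}\le1.
\]
Starting from $(u_0,u_0^*)=(1,1)$, obtain $(u_{k+1},u_{k+1}^*)$ from $(u_k,u_k^*)$ by applying $Z$ and then $(\sigma,d)\mapsto(\sigma,\lambda_kd)$. Put $U_n(a,b)=\frac1n\sum_{k<n}u_k$. Since $|p|\le2$ and $Z=1+O(1/n)$, the $U_n$ are holomorphic and uniformly bounded on $\Omega$.

When $b=\bar a$, \eqref{euler} and \eqref{coords} show that this recursion gives the tilted means of the vectors $(u,u^*)$. The last kick has $J=0$, so $\zeta_n$ is the final value of $\sigma$. Hence the mean of $\mathcal L_{n,\infty}$ is $1+p\,n(w-1)U_n(a,\bar a)$. Thus $\lim U_n(a,\bar a)$ exists and is determined by $\xi$. A holomorphic function on $\Omega$ that vanishes on $\{b=\bar a\}$ vanishes identically. By Montel's theorem, $U_n$ therefore converges throughout $\Omega$ to a function determined by $\xi$.

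Now take $b=0$ and $a>0$ small. Then $p=0$, $u_k^*=1$, $\lambda_k=\E(1-|\alpha_k|^2)^a$, and $u_{k+1}=1+\lambda_k(wu_k-1)$. Solving this recursion,
\begin{align*}
U_n(a,0)&=1+\frac{w-1}n\sum_{0\le j<k<n}w^{k-1-j}\,\E e^{-aX_n(j/n,k/n)}\\
&\longrightarrow1+ix\iint_{0<s<t<1}e^{ix(t-s)}\,\Pi_a(s,t)\,ds\,dt.
\end{align*}
These transforms, for all $x\neq0$ and all small $a>0$, determine the law in question.
\end{proof}

\section{Necessity at critical decay}\label{S:converse}

\begin{proof}[Proof of Theorem~\ref{T:sequence}]
The sufficiency statements were proved in Sections~\ref{S:critical} and~\ref{S:slow}, and Proposition~\ref{P:poisson} shows that no $\xi_\kappa$ is Poisson. Suppose that a sequence has a limit $\xi$ which is not Poisson. By Lemma~\ref{L:cesaro} and Proposition~\ref{P:bounded}, it remains to show that every subsequential limit $m$ of $m_n$ equals $\frac{dt}t\otimes\kappa$, with $\kappa$ determined by the law of $\xi$.

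Pass to the tame array of Lemma~\ref{L:merge}. For each $T\le1$, its truncation to size $\lfloor nT\rfloor$ is tame and has the same limit $\xi$. By Theorem~\ref{T:inverse}, and continuity in $\tau$, there is a function $\mathcal W_a$ determined by $\xi$ with
\[
\int_\tau^T\Pi_a(t-\tau,t)\,dt=T\,\mathcal W_a(\tau/T)\qquad(0<\tau<T\le1).
\]
Differentiating in $T$ shows that for regular $s<t$, $\Pi_a(s,t)$ is a function of $s/t$ determined by $\xi$. This function is multiplicative and monotone, and by \eqref{Pi1} it is not identically zero. Hence $\Pi_a(s,t)=(s/t)^{\Lambda(a)}$ with $\Lambda(a)<\infty$.

By \eqref{Pi1}, every point is regular. So the array was not modified, and \eqref{levy} reads
\[
\int_{(s,t)\times[0,1]}\phi_a(r)\,dm=\Lambda(a)\log\tfrac ts.
\]
The functions $\phi_1,\phi_2,\dots$ span the polynomials in $r^2$, which are dense in $C[0,1]$. Therefore $m=\frac{dt}t\otimes\kappa$, where $\kappa$ is the unique measure with $\int\phi_a\,d\kappa=\Lambda(a)$ for all $a$.
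\end{proof}

For an array we know nothing about the truncations, so the profile must be extracted from Theorem~\ref{T:inverse} at $T=1$ alone.

\begin{proof}[Proof of necessity in Theorem~\ref{T:array}(ii)]
Put $c=2/\beta$. By Proposition~\ref{P:bounded}, the profiles are relatively compact. It suffices to show that every limit point $m$ is $c\frac{dt}t\otimes\delta_0$ or its image under $t\mapsto1-t$. We may then reverse those matrices whose profile is closer to the second measure, in a reflection-invariant metric for the vague topology.

Pass to the tame array of Lemma~\ref{L:merge} and compare it with the Killip--Nenciu sequence, for which $X(s,t)=c\log(t/s)$. By Theorem~\ref{T:inverse}, for almost every $\tau\in(0,1)$ and all Borel $\varphi\ge0$,
\begin{equation}\label{match}
\int_0^{1-\tau}\E\varphi\bigl(X(s,s+\tau)\bigr)\,ds=\int_0^{1-\tau}\varphi\bigl(c\log\tfrac{s+\tau}s\bigr)\,ds.
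\end{equation}
Below, $\tau$ is always such that this holds for both $\tau$ and $1-\tau$.

\smallskip\noindent\emph{Step 1: there are no atoms.}
Take $\varphi(u)=u$. Values of $\tau$ near $1$ show that $\E X(s,t)=F(t)-F(s)$ for a finite, integrable, non-decreasing function $F$. The left side of \eqref{match} equals $\int_0^{1-\tau}[F(1-s)-F(s)]\,ds$. Hence $F(s)-F(1-s)=c\log\frac s{1-s}$ almost everywhere. Both $F(s)$ and $-F(1-s)$ are non-decreasing, so $F$ is locally Lipschitz, and $f=F'$ satisfies
\begin{equation}\label{symm}
f(s)+f(1-s)=\frac cs+\frac c{1-s}\quad\text{a.e.}
\end{equation}
By Jensen's inequality and \eqref{Pi1}, $\bar m((s,t))\le F(t)-F(s)$. So every point is regular and the array was not modified.

\smallskip\noindent\emph{Step 2: there are no jumps.}
By \eqref{levy}, $\Var X(s,t)=\nu((s,t))$, where
\[
\nu(dt)=\int_{(0,1]}r^{-2}\log^2(1-r^2)\,m(dt,dr).
\]
We will show that the total mass $|\nu|$ vanishes, by comparing very short blocks with very long ones. Put
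\[
A=F(t)-F(s),\qquad B=F(1-s)-F(1-t),\qquad R(s,t)=AB\ge0.
\]
Let $R_*(s,t)=c^2\log\frac ts\log\frac{1-s}{1-t}$ be the same product formed from $F_*=c\log$. By Step~1, $A+B$ is the same for $F$ and $F_*$.

On the line $t=s+\tau$, the reflection $s\mapsto1-\tau-s$ exchanges $A$ and $B$. So $\int A^2=\frac12\int(A+B)^2-\int R$, and \eqref{match} with $\varphi(u)=u^2$ becomes
\begin{equation}\label{short}
\int_0^{1-\tau}\nu((s,s+\tau))\,ds=\int_0^{1-\tau}(R-R_*)(s,s+\tau)\,ds.
\end{equation}
For blocks of length $1-\tau$, put $t=\tau-s$. Exchanging $s$ and $t$ exchanges $F(1-t)-F(s)$ with $F(1-s)-F(t)$. Their sum is the same for $F$ and $F_*$, and the square of their difference is $(A+B)^2-4R$. Therefore
\begin{equation}\label{long}
\int_0^\tau\nu((s,s+1-\tau))\,ds=\int_0^\tau(R-R_*)(s,\tau-s)\,ds.
\end{equation}
In both identities, $R_*$ contributes $o(\tau)$ as $\tau\downarrow0$. The left side of \eqref{short} is at most $\tau|\nu|$, while that of \eqref{long}, divided by $\tau$, tends to $|\nu|$. Use the symmetry of each integrand and change variables to $\lambda=t/s$. For each fixed $\lambda_0>1$ we get
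\begin{align*}
\lim_{\tau\downarrow0}\,2\int_1^\infty R\Bigl(\frac\tau{\lambda+1},\frac{\lambda\tau}{\lambda+1}\Bigr)\frac{d\lambda}{(\lambda+1)^2}&=|\nu|,\\
\limsup_{\tau\downarrow0}\,2\int_{\lambda_0}^\infty R\Bigl(\frac\tau{\lambda-1},\frac{\lambda\tau}{\lambda-1}\Bigr)\frac{d\lambda}{(\lambda-1)^2}&\le|\nu|.
\end{align*}
By \eqref{symm}, $R(s,\lambda s)\le c^2\log^2\lambda$ when $s\le\lambda s\le\frac12$. In particular $|\nu|<\infty$.

Now average over $\tau\in(\epsilon^2,\epsilon)$ against $d\tau/(\tau\log\frac1\epsilon)$. By \eqref{symm}, the averages of $R(\tau,\lambda\tau)$ are locally equi-Lipschitz in $\lambda$. So along some sequence $\epsilon\downarrow0$ they converge to a function $\rho(\lambda)\ge0$. The limit is unchanged if $\tau$ is replaced by a constant multiple of $\tau$. Dominated convergence, followed by $\lambda_0\downarrow1$, gives
\[
2\int_1^\infty\frac{\rho(\lambda)\,d\lambda}{(\lambda-1)^2}\le|\nu|=2\int_1^\infty\frac{\rho(\lambda)\,d\lambda}{(\lambda+1)^2}<\infty.
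\]
This forces $\rho=0$ and $\nu=0$. Thus $m=f(t)\,dt\otimes\delta_0$ and $X(s,t)=\int_s^tf$.

\smallskip\noindent\emph{Step 3: identification of $f$.}
Now \eqref{match} says that $\tau^{-1}\int_s^{s+\tau}f$ and $\tau^{-1}c\log\frac{s+\tau}s$ are equimeasurable on $(0,1-\tau)$. Letting $\tau\downarrow0$ shows that $f$ and $c/s$ are equimeasurable on $(0,1)$. Consequently, the least integral of $f$ over a set of measure $\tau$ is $c\log\frac1{1-\tau}$. Up to null sets, it is attained only by
\[
I_\tau=\{f<c/(1-\tau)\}.
\]
Comparing essential infima in \eqref{match}, we see that $\int_s^{s+\tau}f$ takes this value for some $s\in[0,1-\tau]$. So $I_\tau$ is an interval up to a null set. By monotonicity this holds for every $\tau$.

The interval $I_{1/2}$ cannot have $\frac12$ in its interior. If it did, then $f(s)+f(1-s)<4c$ near $s=\frac12$, contrary to \eqref{symm}. After a reflection if necessary, $I_{1/2}=(\frac12,1)$. As the intervals are nested, $I_\tau=(1-\tau,1)$ for all $\tau\ge\frac12$. This means that $f(s)=c/s$ almost everywhere on $(0,\frac12)$, and \eqref{symm} gives the same on $(\frac12,1)$.
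\end{proof}

\end{document}
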